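\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}

\def\R{{\mathbf R}}
\def\e{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A direct homeomorphism of the Urysohn space onto $l_2$]
{A direct homeomorphism of the Urysohn space onto a Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Uspenskij deduced from Toru\'nczyk's characterization of Hilbert space
that the Urysohn universal metric space $U$ is homeomorphic to $l_2$.
We give an elementary, self-contained proof. We realize $U$ as the closure
of an increasing chain of copies of $\R^n$ with the maximum metric, and
define a homeomorphism onto $l_2$ by a formula. Neither Toru\'nczyk's
theorem nor the theory of retracts is used.
\end{abstract}

\maketitle

\section{Introduction}

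Urysohn \cite{Ur} constructed a complete separable metric space $U$ which is
{\it universal} (all separable metric spaces embed in it isometrically) and
{\it homogeneous} (isometries between its finite subsets are restrictions of
isometries of the whole space). Uspenskij \cite{Usp}, answering a question
of Bogaty\u\i, Pestov and Vershik, proved that $U$ is homeomorphic to the
Hilbert space $l_2$, and hence, by Anderson's theorem \cite{And}, to the
countable power of the line. The purpose of this note is to construct
a homeomorphism of $U$ onto $l_2$ by elementary means.

Uspenskij's proof combines the compact homogeneity of $U$ \cite{Bog},
homotopy criteria for absolute retracts, and Toru\'nczyk's characterization
of $l_2$ \cite{Tor}. Niemiec \cite{Nie} gave a second proof. He shows that
$U$ is an absolute retract, takes a group structure on $U$ from Cameron and
Vershik \cite{CV}, and applies the Dobrowolski--Toru\'nczyk theorem
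\cite{DT}, itself a consequence of \cite{Tor}. In both proofs the
homeomorphism is supplied by Toru\'nczyk's deep theorem, and Vershik
\cite{Ver} has commented on its nonconstructive nature. We need none of
these results. Our main tools are the intermediate value theorem and the
fact that a bounded sequence in $l_\infty$ has a coordinatewise convergent
subsequence.

Two ideas come from the theory of Banach spaces. Our model of $U$ is a
nonlinear version of the description of $L_1$-preduals by representing
matrices, due to Lazar and Lindenstrauss \cite{LL}: Lipschitz functions take
the place of their linear functionals. The homeomorphism follows the method
of Kadec \cite{Kad53, Kad67}; see also \cite[Chapter VI]{BP}. In that method
one modifies the norm so that it controls the tails of a basis expansion,
and takes as new coordinates the signed increments of a suitable function
along the partial sums. What we add is the observation that $U$ has a
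nonlinear basis to which the method applies, and a closed formula for the
function. No theorem from these sources is used.

We first recall how to recognize $U$. A real function $f$ on a metric space
$F$ is a {\it Kat\v etov function} \cite{Kat} if
$|f(a)-f(b)|\le d(a,b)\le f(a)+f(b)$ for all $a,b\in F$. These are the
distance functions of points in metric extensions of $F$. The following
criterion is classical (see \cite{Ur, Mel}); we include its short proof.

\begin{thm}\label{crit}
Let $M$ be a non-empty complete separable metric space. Suppose that for
every non-empty finite $F\subset M$, every Kat\v etov function $f$ on $F$ and
every $\e>0$ there is $y\in M$ with $|d(y,a)-f(a)|\le\e$ for all $a\in F$.
Then $M$ is isometric to $U$.
\end{thm}

\begin{proof}
Call $e=\max_{b\in F}|d(y,b)-f(b)|$ the error of $y$. For $a,b\in F$ we have
$|d(y,b)-f(b)|\le d(y,a)+|d(a,b)-f(b)|\le d(y,a)+f(a)$. Hence
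$|d(y,a)-f(a)|\le e\le d(y,a)+f(a)$, so setting $f(y)=e$ gives a Kat\v etov
function on $F\cup\{y\}$. Thus within distance $2^{1-n}$ of any point with
error $\le2^{-n}$ there is a point with error $\le2^{-n-1}$. By completeness,
some point has error $0$. In $U$, too, such points always exist, by
universality and homogeneity. So an isometry between finite subsets of $M$
and $U$ can be extended to any further point on either side. Going back and
forth, we get an isometry between dense subsets, which extends to the whole
spaces.
\end{proof}

\section{Proof of the main theorem}

\begin{thm}[Main Theorem]
There is a homeomorphism of the Urysohn space $U$ onto $l_2$.
\end{thm}

\begin{proof}
In (a) and (b) we construct a copy $X$ of $U$ in $l_\infty$. In (c)--(e) we
map $X$ onto $l_2$. The norm $\|\cdot\|$ is the supremum norm, also on $\R^n$.

\smallskip
(a) {\it The space $X$.}
Let $g_n:\R^n\to\R$, $n\ge0$, be $1$-Lipschitz functions with $g_n(0)=0$,
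to be specified in (b). For a sequence $x=(x_1,x_2,\dots)$ write
$g_n(x)=g_n(x_1,\dots,x_n)$, and put
$$
X_n=\{x: x_{i+1}=g_i(x)\text{ for all }i\ge n\}.
$$
Then $\{0\}=X_0\subset X_1\subset\cdots$. The first $n$ coordinates of a point
of $X_n$ are arbitrary and determine the others. Since the $g_i$ are
$1$-Lipschitz, induction on the coordinates gives
\begin{equation}\label{iso}
\|x-y\|=\max_{i\le n}|x_i-y_i|\qquad(x,y\in X_n).
\end{equation}
So $X_n$ is an isometric copy of $\R^n$ in $l_\infty$. Let $X$ be the closure
of $\bigcup_nX_n$ in $l_\infty$. It is complete and separable.

For $x\in l_\infty$ let $P_nx$ be the point of $X_n$ with the same first $n$
coordinates as $x$, and let $\delta_n(x)=\|x-P_nx\|$. By \eqref{iso}, $P_n$ is
$1$-Lipschitz. Hence $\delta_n$ is $2$-Lipschitz, and as it vanishes on $X_n$,
\begin{equation}\label{tail}
\delta_n(x)\le2\dist(x,X_n)\le2\delta_k(x)\qquad(k\le n).
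\end{equation}
In particular, $x\in X$ if and only if $\inf_k\delta_k(x)=0$.

\smallskip
(b) {\it For suitable $g_n$, the space $X$ is isometric to $U$.}
For each $m\ge1$, among the $1$-Lipschitz functions on $\R^m$ vanishing at $0$
choose a countable family which is dense for uniform convergence on compact
sets. Give each chosen function its own index $n\ge m$, and let $g_n$ be that
function of $x_1,\dots,x_m$. Put $g_n=0$ for unused indices.

Let $F\subset X$, $f$ and $\e$ be as in Theorem~\ref{crit}. Extend $f$ to a
$1$-Lipschitz function on $l_\infty$ by $f(z)=\min_{a\in F}(f(a)+\|z-a\|)$.
Take $m\ge1$ with $\delta_m(a)\le\e$ for all $a\in F$. Regarding $f-f(0)$ as a
function on $X_m=\R^m$, we find $n\ge m$ such that
$|g_n(P_ma)+f(0)-f(P_ma)|\le\e$ for all $a\in F$. Now $g_n(P_ma)$ is the
$(n+1)$st coordinate of $P_ma$, and $\|a-P_ma\|\le\e$, so
$$
|a_{n+1}+f(0)-f(a)|\le3\e\qquad(a\in F).
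$$
Define $y\in X_{n+1}$ by $y_{n+1}=-f(0)$ and $y_i=\max_{b\in F}(b_i-f(b))$ for
$i\le n$. Since $b_i-a_i\le f(a)+f(b)$, we have $|y_i-a_i|\le f(a)$ for
$i\le n$ and $a\in F$. Thus $\|y-P_{n+1}a\|=\max_{i\le n+1}|y_i-a_i|$ is within
$3\e$ of $f(a)$. By \eqref{tail}, $\|y-a\|$ is within $5\e$ of $f(a)$, and
Theorem~\ref{crit} applies.

\smallskip
(c) {\it The function $r$.}
For $x\in l_\infty$ and $R\ge N(x)$, where
$N(x)=\sum_{k\ge0}2^{1-k}\delta_k(x)$, define
$$
T_k(R,x)=\delta_k(x)+2^k(R-N(x)),\qquad r(R,x)=\inf_{k\ge0}T_k(R,x).
$$
The function $N$ is Lipschitz, and $N(x)\ge\delta_0(x)=\|x\|$. Both summands
of $T_k$ are non-negative, so $r\ge0$, and by (a)
\begin{equation}\label{zero}
r(R,x)=0\iff R=N(x)\text{ and }x\in X.
\end{equation}
The weights were chosen so that every $\delta_j$, including $\delta_k$, enters
$T_k$ with a strictly negative coefficient:
\begin{equation}\label{neg}
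T_k(R,x)=2^kR-\delta_k(x)-\sum_{j\ne k}2^{k+1-j}\delta_j(x).
\end{equation}

Put $r_n(R,x)=r(R,P_nx)$. To see how this behaves, note that
\begin{equation}\label{trunc}
\delta_k(P_nx)=\max_{i\le n}|x_i-(P_kx)_i|.
\end{equation}
For $k<n$ this is \eqref{iso}, and for $k\ge n$ both sides vanish. So, as
$n\to\infty$, we have $\delta_k(P_nx)\uparrow\delta_k(x)$ and
$N(P_nx)\uparrow N(x)$; in particular $r_n(R,x)$ is defined. By \eqref{neg},
$T_k(R,P_nx)\downarrow T_k(R,x)$. Therefore $r_n(R,x)$ decreases from
$r_0(R,x)=R$ to the limit $r(R,x)$.

Since $\delta_k(P_nx)=0$ for $k\ge n$, we have
$r_n(R,x)=\min_{k\le n}T_k(R,P_nx)$, a continuous function of
$R,x_1,\dots,x_n$. For $k\le n$ we have
$T_k(R,P_nx)\ge T_k(R,x)\ge\delta_k(x)$, so \eqref{tail} gives
\begin{equation}\label{control}
\|x-P_nx\|\le2r_n(R,x).
\end{equation}

\smallskip
(d) {\it New coordinates.}
For $n\ge1$ and $R\ge N(x)$ put
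$$
s_n(R,x)=\sgn\bigl(x_n-g_{n-1}(x)\bigr)\sqrt{r_{n-1}(R,x)-r_n(R,x)}.
$$
Where the sign is zero, $P_nx=P_{n-1}x$ and the root vanishes as well. Hence
$s_n$ is a continuous function of $R,x_1,\dots,x_n$, and
\begin{equation}\label{sum}
\sum_{i\le n}s_i(R,x)^2=R-r_n(R,x).
\end{equation}

{\bf Claim.} {\it Let $\sigma\in l_2$ and $R=\|\sigma\|_2^2$. There is exactly
one $x\in l_\infty$ such that $N(x)\le R$ and $s_n(R,x)=\sigma_n$ for all $n$.}

We determine the points $P_nx$ one at a time, starting from $P_0x=0$. Suppose
that $p\in X_{n-1}$ satisfies $N(p)\le R$ and $s_i(R,p)=\sigma_i$ for $i<n$.
For $t\in\R$ let $p^t$ be the point of $X_n$ beginning with
$p_1,\dots,p_{n-1},p_n+t$. We show that exactly one $t$ satisfies $N(p^t)\le R$
and $s_n(R,p^t)=\sigma_n$.

For $k\ge n$ we have $\delta_k(p^t)=0$. For $k<n$, \eqref{trunc} gives
$$
\delta_k(p^t)=\max\{\delta_k(p),|t+c_k|\},\qquad c_k=p_n-(P_kp)_n,
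$$
and here $|c_k|\le\delta_k(p)$. So as $t$ moves away from $0$ in either
direction, no $\delta_k(p^t)$ decreases, while $\delta_{n-1}(p^t)=|t|$
increases strictly to infinity. It follows that $I=\{t:N(p^t)\le R\}$ is a
compact interval containing $0$, possibly degenerate, with $N(p^t)=R$ at its
ends. By \eqref{neg} and \eqref{zero}, the continuous function
$r(R,p^t)=\min_{k\le n}T_k(R,p^t)$ decreases strictly from $r(R,p)$ to $0$ as
$t$ goes from $0$ to either end of $I$. Hence
$$
t\mapsto s_n(R,p^t)=\sgn(t)\sqrt{r(R,p)-r(R,p^t)}
$$
maps $I$ bijectively onto $[-\sqrt{r(R,p)},\sqrt{r(R,p)}\,]$. This interval
contains $\sigma_n$, because
$r(R,p)=R-\sum_{i<n}\sigma_i^2\ge\sigma_n^2$ by \eqref{sum}.

Thus there is exactly one possible value for each coordinate $x_n$ in turn.
The resulting sequence $x$ is bounded, since $|x_n|\le N(p^t)\le R$ at the
$n$th step, and $N(x)=\lim N(P_nx)\le R$. The Claim is proved.

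\smallskip
(e) {\it The homeomorphism.}
Define
$$
h(x)=\bigl(s_n(N(x),x)\bigr)_{n\ge1}\qquad(x\in X).
$$
By \eqref{sum} and \eqref{zero}, $h(x)\in l_2$ and $\|h(x)\|_2^2=N(x)$. So the
coordinates and the norm of $h(x)$ depend continuously on $x$, which means that
$h:X\to l_2$ is continuous.

Given $\sigma\in l_2$, the only possible preimage of $\sigma$ is the point $x$
of the Claim. For this point \eqref{sum} gives $r(R,x)=0$. By \eqref{zero},
$x\in X$ and $N(x)=R$, so $h(x)=\sigma$. Thus $h$ is a bijection.

Finally, let $x^j,x\in X$ and $h(x^j)\to h(x)$. Then $R_j=N(x^j)$ tends to
$R=N(x)$, so $(x^j)$ is bounded in $l_\infty$. Let $z$ be the coordinatewise
limit of a subsequence. Passing to the limit along it, we get $N(P_nz)\le R$
for all $n$, hence $N(z)\le R$, and then $s_n(R,z)=h(x)_n$ for all $n$. By the
Claim, $z=x$. Therefore $x^j\to x$ coordinatewise. By \eqref{control},
$$
\|x^j-x\|\le2r_n(R_j,x^j)+\|P_nx^j-P_nx\|+2r_n(R,x).
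$$
As $j\to\infty$ the right side tends to $4r_n(R,x)$, which is arbitrarily small
for large $n$. So $x^j\to x$ in $X$, and $h$ is a homeomorphism.
\end{proof}

Parts (c)--(e) do not depend on the choice of the functions $g_n$. If all of
them are zero, then $X=c_0$, and we recover Kadec's theorem \cite{Kad53} that
$c_0$ is homeomorphic to $l_2$.

\end{document}
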